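\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\Hp}{H^{p(\cdot)}}
\newcommand{\LL}{\mathcal L}
\newcommand{\Mu}{\mathfrak M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multipliers of Hardy spaces]{Fourier Multipliers of Classical and Variable Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

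\subjclass[2020]{42B15, 42B30, 42B35, 30H10}
\keywords{Hardy spaces, variable Lebesgue spaces, Fourier multipliers, singular integrals, Wiener's lemma, coefficient multipliers}

\begin{abstract}
We characterize the Fourier multipliers of the variable Hardy space $\Hp(\R^n)$ for every log-H\"older exponent with $0<p_-\le p_+\le 1$. No smoothness or symmetry is assumed, and the result appears to be new for each of the classical spaces $H^p$, $0<p\le1$. For these spaces it says that H\"ormander's condition becomes necessary and sufficient when the Sobolev weight is replaced by an arbitrary weight, which may change with the scale. As applications we prove Wiener's lemma for the multipliers of $H^p$, $p<1$, determine the homogeneous singular integrals that act on these spaces, and describe the coefficient multipliers from $H^p$ to $H^q$ of the disk for $p\le 1$ and $p\le q\le 2$.
\end{abstract}

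\maketitle

\section{Introduction}

The variable Hardy space $\Hp$ is obtained from the real Hardy space of Fefferman and Stein~\cite{FS} by letting the exponent depend on the point. Roughly, a distribution $f$ belongs to it if
\[ \int_{\R^n} \Big(\sup_{t>0}|\Phi_t*f(x)|\Big)^{p(x)}\,dx<\infty, \]
where $\Phi_t$ is a smooth approximate identity. These spaces were constructed independently by Nakai and Sawano~\cite{NS} and by Cruz-Uribe and Wang~\cite{CW}. They replace the Lebesgue spaces in the range $p\le 1$, where singular integrals are unbounded. Accordingly, the main application in~\cite{CW} is that a convolution operator is bounded on $\Hp$ under two hypotheses: its kernel is a sufficiently smooth Calder\'on-Zygmund kernel, and the maximal operator is bounded on $L^{\pp/p_0}$ for some $p_0>0$. The hypothesis on the exponent is now well understood~\cite{Di,Le1,Le2}. The hypothesis on the kernel has been varied in several ways~\cite{CMN,NS,Ro}, but always as a sufficient condition.

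Our purpose is to determine exactly which convolution operators $Tf=(m\hat f)^\vee$ are bounded on $\Hp$. For constant exponents this is an old question. H\"ormander's theorem~\cite{Ho} was extended to $H^p$ by Calder\'on and Torchinsky~\cite{CT} and by Taibleson and Weiss~\cite{TW}, and Baernstein and Sawyer~\cite{BS} found sufficient conditions that are sharp in the scale of Herz spaces. Radial multipliers in dimension $n\ge2$ were characterized by Heo, Nazarov and Seeger~\cite{HNS}. For general multipliers we know of no earlier characterization, even on $H^1(\R)$. We describe our results informally here; exact statements are in the sections that follow.

Dilate $m$ by $r>0$, cut it with a fixed bump function $\varphi$ into pieces of equal size, and let
\[ K_{r,j}=\big(m(\cdot/r)\,\varphi(\cdot-j)\big)^\vee,\qquad j\in\Z^n\setminus\{0\}, \]
be the kernels of the pieces away from the origin. Suppose that $\pp$ is log-H\"older continuous and $0<p_-\le p_+\le1$. We prove that the norm of $T$ on $\Hp$ is comparable to
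\begin{equation}\label{eq:intro1}
\sup_{B=B(x_0,r)}\ \sup_{\sum|c_j|^2\le1}\ \frac{1}{\|\chi_B\|_\pp}
\bigg\|\bigg(\sum_{j\ne0}|c_j|^2\Big|K_{r,j}\Big(\frac{\cdot-x_0}{r}\Big)\Big|^2\bigg)^{1/2}\bigg\|_\pp .
\end{equation}
This quantity involves only the absolute values of the kernels $K_{r,j}$.

For a constant exponent the condition takes a more familiar form. The operator $T$ is bounded on $H^p$, $0<p\le 1$, if and only if there are weights $v_r$, $r>0$, such that
\begin{equation}\label{eq:intro2}
\int_{\R^n} v_r^{\,p/(2-p)}\,dx\le1
\qquad\text{and}\qquad
\sup_{r>0}\,\sup_{j\neq0}\int_{\R^n}\frac{|K_{r,j}|^2}{v_r}\,dx<\infty .
\end{equation}
The choice $v_r=c(1+|x|)^{-2s}$, $s>n(1/p-1/2)$, gives the H\"ormander condition of~\cite{CT}. So that condition becomes necessary as soon as the weight is left free. By duality, the case $p=1$ also describes the multipliers of $BMO$.

The proof has two parts. First we split each atom into packets, by which we mean products of a fixed bump function with a periodic function. The action of $T$ on packets is governed, from above and from below, by the square functions in~\eqref{eq:intro1}. Then we pass from single atoms to sums of atoms. This step is immediate for constant exponents but not for variable ones; in~\cite{CW} it requires weighted estimates for a whole class of $A_1$ weights. We show that if the operator commutes with translations, then a uniform bound on atoms is enough.

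We give three applications. The first is Wiener's lemma for $H^p$, $0<p<1$: if $m$ is a multiplier and $|m|$ is bounded below, then $1/m$ is a multiplier. This is false on $H^1$ and on $L^p$ for $1\le p<2$, and the proof uses both directions of~\eqref{eq:intro2}. The second is that a homogeneous singular integral is bounded on $H^p$, $p<1$, exactly when its kernel has $n(1/p-1)$ derivatives in $L^p$ in the Besov sense. The third concerns the problem, going back to Hardy and Littlewood, of describing the coefficient multipliers from $H^p$ to $H^q$ of the disk. For $p\le 1$ and $q\geq p$ the answer is known when $p<\min(q,1)$, and when $p=1$ and $q\ge2$; see~\cite{DS,MP,SZ} and the monograph~\cite{JVA}. We settle the remaining cases, $p=q\le1$ and $p=1<q<2$.

The paper is arranged as follows. Section~\ref{sec:prelim} collects known results. In Section~\ref{sec:packets} we construct the packet decomposition, and in Section~\ref{sec:atoms} we reduce boundedness to a test on atoms. The characterization is proved in Section~\ref{sec:main}. Sections~\ref{sec:wiener}, \ref{sec:homog} and~\ref{sec:disk} contain the three applications.

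\begin{remark}
The closest earlier results that we know, besides~\cite{HNS}, are these. Daly~\cite{Da} showed that a H\"ormander condition is necessary for a class of multipliers that send atoms to molecules. C.~Fefferman characterized the multipliers from $H^1$ into $\ell^1$ by cutting them, at every scale, into blocks of equal length (see~\cite{SS}); our condition has the same shape. We also borrow several ideas. Theorem~\ref{thm:square} is a version of the Littlewood-Paley inequality for congruent cubes; see~\cite{Co,RdF} and, for $p\le1$, \cite{Bo,KP}. The weights in~\eqref{eq:intro2} come from Maurey's factorization theorem~\cite{Ma}, and convolving such weights is a device of Beurling~\cite{Be}.
\end{remark}

\begin{remark}
Our assumptions on the exponent are stronger than those of~\cite{CW}. Without the restriction $p_+\le1$ the question would contain the multiplier problem for $L^p$, $1<p<2$, about which we prove nothing. We have also not treated exponents that fail to be log-H\"older continuous.
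\end{remark}

\section{Preliminaries}\label{sec:prelim}

For the facts about variable Lebesgue spaces listed here, see~\cite{CF,DHHR} and \cite[Section~2]{CW}. Given a bounded continuous function $\pp:\R^n\to(0,\infty)$, let $p_-(E)$ and $p_+(E)$ be its infimum and supremum on a set $E$, and let $p_\pm=p_\pm(\R^n)$. Put
\[ \rho(f)=\int_{\R^n}|f(x)|^{p(x)}\,dx,\qquad
\|f\|_\pp=\inf\{\lambda>0:\rho(f/\lambda)\le1\}. \]
The exponent is log-H\"older continuous if there are constants $C_0$ and $p_\infty$ such that
\[ |p(x)-p(y)|\le\frac{C_0}{\log(e+1/|x-y|)},\qquad
|p(x)-p_\infty|\le\frac{C_0}{\log(e+|x|)}. \]

\begin{definition}
We write $\pp\in\LL$ if $\pp$ is log-H\"older continuous and $0<p_-\le p_+\le1$.
\end{definition}

Given $\pp\in\LL$, fix $p_0\in(0,p_-)$ and let $d=\lfloor n(1/p_0-1)\rfloor$, so that $n+d+1>n/p_0$. Constants $C$ may depend on $n$, $\pp$, $p_0$ and the auxiliary functions that we fix. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, and the spectrum of $f$ is the support of $\hat f$.

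\begin{lemma}\label{lem:basic}
Let $\pp\in\LL$.
\begin{enumerate}
\item $\|f\|_\pp\le1$ if and only if $\rho(f)\le1$, and $\|f\|_\pp\le\max(1,\rho(f))^{1/p_-}$.
\item Fatou's lemma holds in $\Lp$, and $\|\sum_k f_k\|_\pp^{p_-}\le\sum_k\|f_k\|_\pp^{p_-}$.
\item For every ball $B$, $\|\chi_{B+y}\|_\pp\to|B|^{1/p_\infty}$ as $|y|\to\infty$. If $|B|\le1$, then
\[ |B|^{1/p_-(B)}\le\|\chi_B\|_\pp\le C|B|^{1/p_-(B)}. \]
\item Let $W(x)=(e+|x|)^{-n-1}$. If $0\le t\le1$, then
\[ t^{p(x)}\le Ct^{p_\infty}+W(x),\qquad t^{p_\infty}\le Ct^{p(x)}+W(x). \]
\end{enumerate}
\end{lemma}

Part (3) holds because $\|\chi_B\|_\pp$ lies between $|B|^{1/p_-(B)}$ and $|B|^{1/p_+(B)}$. For part (4), consider separately $t\le W(x)^{1/p_-}$ and $t>W(x)^{1/p_-}$.

\subsection{Maximal operators}
Let $M$ be the Hardy-Littlewood maximal operator and let $M_sf=M(|f|^s)^{1/s}$.

\begin{lemma}\label{lem:max}
If $\qq$ is log-H\"older continuous and $1<q_-\le q_+<\infty$, then $M$ is bounded on $L^\qq$ and on $L^\qq(\ell^2)$. Moreover, $\|f\|_\qq$ is comparable to the supremum of $\int|f|h$ over all $h\geq0$ with $\|h\|_{q'(\cdot)}\le1$.
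\end{lemma}

In particular, $M_{p_0}$ is bounded on $\Lp$ when $\pp\in\LL$. Since $\chi_{\tau B}\le C\tau^{n/p_0}M_{p_0}\chi_B$, it follows that
\begin{equation}\label{eq:doubling}
\|\chi_{\tau B}\|_\pp\le C\tau^{n/p_0}\|\chi_B\|_\pp,\qquad \tau\ge1.
\end{equation}
The next inequality is due to Peetre~\cite{Pe}; see also \cite[Sections 1.3--1.4]{Tr}.

\begin{lemma}\label{lem:peetre}
If $G$ is a bounded function with spectrum in $B(0,R)$, then for all $x,y\in\R^n$,
\[ |G(y)|\le C(R)(1+|x-y|)^{n/p_0}M_{p_0}G(x). \]
\end{lemma}

\subsection{Hardy spaces and atoms}
Fix a Schwartz function $\Phi$ with $\hat\Phi(0)=1$ and spectrum in $B(0,1)$. Let $\Phi_t(x)=t^{-n}\Phi(x/t)$ and $M_\Phi f=\sup_{t>0}|\Phi_t*f|$. We use the quasi-norm
\[ \|f\|_{\Hp}=\|M_\Phi f\|_\pp . \]
By \cite[Theorem~3.1]{CW} it is equivalent to $\|\mathcal M_Nf\|_\pp$, where $\mathcal M_N$ is the grand maximal operator and $N$ is large. If $f\in L^2$, then $|f|\le M_\Phi f\le CMf$ almost everywhere. If $f_k\to f$ in $L^2$, then $M_\Phi f\le\liminf M_\Phi f_k$ everywhere. Hence, for every series that converges in $L^2$,
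\begin{equation}\label{eq:subadd}
\Big\|\sum_kf_k\Big\|_{\Hp}^{p_-}\le\sum_k\|f_k\|_{\Hp}^{p_-}.
\end{equation}

By an \emph{atom on a ball $B$} we mean a function $a$ supported in $B$ with $\|a\|_\infty\le1$ and $\int a(x)x^\alpha\,dx=0$ for $|\alpha|\le d$. Thus $a/\|\chi_B\|_\pp$ is a $(\pp,\infty)$ atom in the sense of~\cite{CW}. We need the atomic decomposition of~\cite{CW,NS} in the following form.

\begin{lemma}\label{lem:atomic}
Let $\pp\in\LL$ and $f\in\Hp\cap L^2$. There are atoms $a_i$ on balls $B_i$ and numbers $\lambda_i>0$ such that $f=\sum_i\lambda_ia_i$ in $L^2$ and
\[ \Big\|\Big(\sum_i\lambda_i^{p_-}\chi_{B_i}\Big)^{1/p_-}\Big\|_\pp\le C\|f\|_{\Hp}. \]
If also $f\in H^1$, then the series converges in $L^1$.
\end{lemma}

\begin{proof}
The construction in \cite[Lemma~6.6]{CW} gives $f=\sum_{j,k}\lambda_{j,k}a_{j,k}$ as distributions, with $\lambda_{j,k}=C2^j$. The ball $B_{j,k}$ lies in a fixed dilate of a cube $Q_{j,k}$. For each $j$ these cubes have bounded overlap, and their union is $\{\mathcal M_Nf>2^j\}$. Let $\qq$ be log-H\"older continuous and let $0<s\le q_-$. Since $\chi_{B_{j,k}}\le C(M\chi_{Q_{j,k}})^2$, the boundedness of $M$ on $L^{2\qq/s}(\ell^2)$ gives
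\[ \Big\|\Big(\sum_{j,k}\lambda_{j,k}^s\chi_{B_{j,k}}\Big)^{1/s}\Big\|_\qq
\le C\Big\|\Big(\sum_j2^{js}\chi_{\{\mathcal M_Nf>2^j\}}\Big)^{1/s}\Big\|_\qq
\le C\|\mathcal M_Nf\|_\qq . \]
The choice $\qq=\pp$, $s=p_-$ is the stated estimate. The choices $\qq=2$ and $\qq=1$, with $s=1$, give dominated convergence in $L^2$ and in $L^1$.
\end{proof}

\subsection{A factorization theorem}
The last result we quote is due to Maurey \cite[Th\'eor\`eme~2]{Ma}. Here and below, $0/0=0$.

\begin{lemma}\label{lem:maurey}
Let $\nu$ be a $\sigma$-finite measure, $0<p<2$, and $\{f_j\}\subset L^p(\nu)$. Then
\[ \Big\|\Big(\sum_j|c_jf_j|^2\Big)^{1/2}\Big\|_{L^p(\nu)}\le A\|c\|_2 \]
for all finitely supported sequences $c$ if and only if there is $v\ge0$ such that $\int v^{p/(2-p)}\,d\nu\le1$ and $\int|f_j|^2v^{-1}\,d\nu\le A^2$ for all $j$.
\end{lemma}

\section{The packet decomposition}\label{sec:packets}

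A \emph{window} is a non-negative function in $C_c^\infty((-1,1)^n)$. We fix a window $\varphi$ such that
\begin{equation}\label{eq:window}
\sum_{j\in\Z^n}\varphi(\xi-j)^2=1,\qquad \xi\in\R^n.
\end{equation}
Let $\omega=\check\varphi$ and $\omega_j(x)=e^{2\pi ij\cdot x}\omega(x)$, so that $\hat\omega_j=\varphi(\cdot-j)$. Write $\Z^n_*=\Z^n\setminus\{0\}$. There is $\delta>0$ such that $\hat\omega_j$ vanishes on $B(0,\delta)$ for all $j\in\Z^n_*$. Given a function $F$ and a ball $B=B(x_0,r)$, let
\[ F^B(x)=F\Big(\frac{x-x_0}{r}\Big). \]

\begin{definition}
For $c\in\ell^2(\Z^n_*)$ let $b_c=\sum_jc_j\omega_j$. We call $b_c^B$ a \emph{packet on $B$}.
\end{definition}

By Plancherel's theorem, $\|b_c\|_2\le C\|c\|_2$. This section has two main results. The first will be used to estimate packets and their images under $T$. The second says that atoms are sums of packets.

\begin{theorem}\label{thm:square}
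Let $\pp\in\LL$ and $\delta>0$. Let $\{F_j\}$ be a finite family in $L^2$, indexed by points of $\Z^n$, such that $F_j$ has spectrum in $(j+[-1,1]^n)\setminus B(0,\delta)$. Put
\begin{equation}\label{eq:FS}
F=\sum_jF_j,\qquad S=\Big(\sum_j|F_j|^2\Big)^{1/2}.
\end{equation}
Then $\|F^B\|_{\Hp}\le C(\delta)\|S^B\|_\pp$ for every ball $B$.
\end{theorem}

Fix $\eta\in C_c^\infty((-2,2)^n)$ with $\eta=1$ on $[-1,1]^n$.

\begin{theorem}\label{thm:packets}
Let $a$ be an atom on $B=B(x_0,r)$. For $k\ge0$ and $l\in\Z^n$ let $B_{k,l}=B(x_0+2^{k-1}rl,\,2^kr)$. There are packets $b_{k,l}=b_{c^{k,l}}^{B_{k,l}}$ such that $a=\sum_{k,l}b_{k,l}$ in $L^2$ and, for every $L$,
\begin{equation}\label{eq:coeff}
\|c^{k,l}\|_2\le C(L)\,2^{-k(n+d+1)}(1+|l|)^{-L}.
\end{equation}
Moreover, for every integer $\nu\geq0$ and every $\xi$,
\begin{equation}\label{eq:partial}
\sum_{k=0}^\nu\sum_l\hat b_{k,l}(\xi)=\hat a(\xi)\big(1-\eta(2^\nu r\xi)\big).
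\end{equation}
\end{theorem}

Theorem~\ref{thm:square} rests on a local estimate. Let $Q_z=z+[0,1]^n$.

\begin{lemma}\label{lem:local}
Let $\{F_j\}$ be a finite family of bounded functions such that $F_j$ has spectrum in $j+[-1,1]^n$. Define $F$ and $S$ by~\eqref{eq:FS}. Then for all $x,z\in\R^n$,
\[ S(z)+\|F\|_{L^2(Q_z)}\le C(1+|x-z|)^{n/p_0}M_{p_0}S(x). \]
\end{lemma}

\begin{proof}
Fix $z$. Choose a unit vector $\{\beta_j\}$ in $\ell^2$ so that the function $G(y)=\sum_j\beta_je^{-2\pi ij\cdot y}F_j(y)$ satisfies $G(z)=S(z)$. Then $|G|\le S$, and $G$ has spectrum in $[-1,1]^n$. The estimate for $S(z)$ follows from Lemma~\ref{lem:peetre}.

Now take a Schwartz function $\zeta$ with spectrum in $[-1,1]^n$ and $|\zeta|\ge1$ on $Q_0$. The spectra of the functions $F_j\,\zeta(\cdot-z)$ have bounded overlap, so by Plancherel's theorem
\[ \int_{Q_z}|F|^2\,dy\le\int_{\R^n}|F(y)\zeta(y-z)|^2\,dy\le C\int_{\R^n}S(y)^2|\zeta(y-z)|^2\,dy. \]
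To finish, insert the estimate for $S(y)$ and use the decay of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Since $\hat F$ vanishes on $B(0,\delta)$, we have $\Phi_t*F=0$ for $t\ge1/\delta$. Fix $L>n+n/p_0$. If $t<1/\delta$ and $|y|\ge1$, then $|\Phi_t(y)|\le C|y|^{-L}$. Hence on $Q_z$,
\[ M_\Phi F\le CM(F\chi_{3Q_z})+C\sum_{l\in\Z^n}(1+|l|)^{-L}\|F\|_{L^2(Q_{z+l})}. \]
By Lemma~\ref{lem:local} and the boundedness of $M$ on $L^2$,
\[ \|M_\Phi F\|_{L^2(Q_z)}\le C\inf_{Q_z}M_{p_0}S. \]
Both $M$ and $M_\Phi$ commute with translations and dilations. So if $B$ has radius $r$ and $g=M_\Phi(F^B)$, then for every cube $Q$ of side $r$,
\[ \Big(\frac1{|Q|}\int_Qg^2\,dx\Big)^{p_0/2}\le C\inf_QM\big((S^B)^{p_0}\big). \]

Let $\qq=\pp/p_0$ and $\tau=(2/p_0)'$, and take $h\ge0$ with $\|h\|_{q'(\cdot)}\le1$. Partition $\R^n$ into cubes of side $r$ and apply H\"older's inequality on each of them. This gives
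\[ \int_{\R^n} g^{p_0}h\,dx\le C\int_{\R^n} M\big((S^B)^{p_0}\big)\,M_\tau h\,dx
\le C\big\|M\big((S^B)^{p_0}\big)\big\|_\qq\|M_\tau h\|_{q'(\cdot)}. \]
The exponent $q'(\cdot)$ is bounded and log-H\"older continuous, and $q'(x)\ge(1/p_0)'>\tau$. By Lemma~\ref{lem:max}, the right-hand side is at most $C\|S^B\|_\pp^{p_0}$. Taking the supremum over $h$, we get $\|g\|_\pp\le C\|S^B\|_\pp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packets}]
After a translation and a dilation, $B=B(0,1)$. Define $g_k$ by
\[ \hat g_0=\hat a\,(1-\eta),\qquad
\hat g_k(\xi)=2^{-kn}\hat a(2^{-k}\xi)\big(\eta(\xi/2)-\eta(\xi)\big),\quad k\ge1. \]
The Fourier transform of $\sum_{k\le\nu}g_k(2^{-k}\cdot)$ is $\hat a(\xi)(1-\eta(2^\nu\xi))$. In particular $a=\sum_kg_k(2^{-k}\cdot)$ in $L^2$. Each $\hat g_k$ is smooth and vanishes on $[-1,1]^n$. For every integer $L$ we have the Sobolev estimate
\begin{equation}\label{eq:sobolev}
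\|\hat g_k\|_{W^{L,2}}\le C(L)2^{-k(n+d+1)}.
\end{equation}
For $k=0$ this is Plancherel's theorem. For $k\ge1$, the function $\hat g_k$ is supported in $[-4,4]^n$. On that cube every derivative of $\hat a(2^{-k}\cdot)$ is $O(2^{-k(d+1)})$, because $\hat a$ has bounded derivatives and vanishes to order $d+1$ at the origin.

On the cube $j+[-1,1]^n$, expand in a Fourier series:
\[ \hat g_k(\xi)\varphi(\xi-j)=\sum_{l\in\Z^n}c_j^{k,l}e^{-\pi il\cdot\xi}. \]
The left-hand side is smooth and is supported in the interior of the cube, so the series converges absolutely. Also $c_0^{k,l}=0$. Applying Parseval's identity on each cube and summing in $j$, we find that
\[ \sum_l(1+|l|)^{2L}\sum_j|c_j^{k,l}|^2\le C(L)\|\hat g_k\|_{W^{L,2}}^2. \]
With~\eqref{eq:sobolev} this proves~\eqref{eq:coeff}. Finally, by~\eqref{eq:window},
\[ \hat g_k(\xi)=\sum_le^{-\pi il\cdot\xi}\sum_jc_j^{k,l}\varphi(\xi-j) \]
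for every $\xi$. Thus $g_k=\sum_lb_{c^{k,l}}(\cdot-l/2)$ and $g_k(2^{-k}\cdot)=\sum_lb_{k,l}$. This gives~\eqref{eq:partial}. By~\eqref{eq:coeff}, the double series converges absolutely in $L^2$.
\end{proof}

\section{Testing on atoms}\label{sec:atoms}

We now show that, for operators that commute with translations, the classical test on atoms remains valid in $\Hp$. Compare \cite[Remark~6.4 and Theorem~8.5]{CW}.

\begin{theorem}\label{thm:test}
Let $\pp\in\LL$. Let $U$ be a sublinear operator on $L^2$ that takes non-negative values and commutes with translations. Suppose that $\|Uf\|_2\le A\|f\|_2$ for all $f\in L^2$, and that
\[ \|Ua\|_\pp\le A\|\chi_B\|_\pp \]
whenever $a$ is an atom on $B$. Then $\|Uf\|_\pp\le CA\|f\|_{\Hp}$ for all $f\in\Hp\cap L^2$.
\end{theorem}

We may assume that $A=1$. The proof requires two lemmas; in both, $a$ is an atom on $B$ and $h=Ua$. In the first we move the atom to infinity, and then to a place where the exponent is close to its infimum.

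\begin{lemma}\label{lem:move}
We have $\int h^{p_\infty}\,dx\le|B|$ and $\int h\,dx\le2|B|$. If $|B|\le1$ and $\beta=|B|^{1/p_-}$, then
\begin{equation}\label{eq:move}
\int_{\{h\ge\beta\}}h^q\,dx\le C|B|,\qquad p_-\le q\le1.
\end{equation}
\end{lemma}

\begin{proof}
For each $y$, $a(\cdot-y)$ is an atom on $B+y$, and its image is $h(\cdot-y)$. Therefore
\begin{equation}\label{eq:translate}
\int_{\R^n}\bigg(\frac{h(x)}{\|\chi_{B+y}\|_\pp}\bigg)^{p(x+y)}dx\le1.
\end{equation}
Let $|y|\to\infty$. Fatou's lemma and Lemma~\ref{lem:basic}(3) give $\int h^{p_\infty}\le|B|$. We also have $\int h^2\le|B|$, and $h\le h^{p_\infty}+h^2$.

Now let $|B|\le1$. By Lemma~\ref{lem:basic}(3) we can choose $y$, with $p_-(B+y)$ close enough to $p_-$, so that $\|\chi_{B+y}\|_\pp\le C\beta$. Then~\eqref{eq:translate} gives
\[ \int_{\{h\ge\beta\}}(h/\beta)^{p_-}\,dx\le\int_{\R^n}(h(x)/\beta)^{p(x+y)}\,dx\le C. \]
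This is~\eqref{eq:move} for $q=p_-$. The general case follows from $h^q\le h^{p_-}+h^2$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $\lambda>1$ and $\rho(\lambda\chi_B)\le1$. Then $\lambda h=u+v$, where $u,v\ge0$ and
\[ \rho(u)+\int_{\R^n}(v+v^{p_\infty})\,dx\le C\rho(\lambda\chi_B). \]
\end{lemma}

\begin{proof}
Let $q=p_-(B)$. Then $\lambda^q|B|\le\rho(\lambda\chi_B)\le1$, and so $|B|\le1$. Put $t=\lambda\|\chi_B\|_\pp$ and $g=h/\|\chi_B\|_\pp$. Then $\lambda h=tg$, $t\le1$ and $\rho(g)\le1$. By Lemma~\ref{lem:basic}(3), $t^q\le C\lambda^q|B|$ and $\|\chi_B\|_\pp\ge|B|^{1/q}\ge\beta$. Hence~\eqref{eq:move} gives $\int_{\{g\ge1\}}g^q\le C$. Where $g(x)<1$ and $p(x)<q$ we have $g(x)^q\le g(x)^{p(x)}$. Therefore
\begin{equation}\label{eq:gq}
\int_{\{p(x)<q\}}g^q\,dx\le C.
\end{equation}

Let $E=\{x:p(x)<q,\ \lambda h(x)<1\}$, and define $v=\lambda h\chi_E$ and $u=\lambda h-v$. Where $p(x)\ge q$ we have $u^{p(x)}\le t^qg^{p(x)}$. Where $p(x)<q$, either $u=0$ or $u\ge1$, and so $u^{p(x)}\le t^qg^q$. By~\eqref{eq:gq}, $\rho(u)\le Ct^q\le C\lambda^q|B|$.

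Since $v<1$, we have $v\le v^{p_\infty}$. If $q\le p_\infty$, then by~\eqref{eq:gq},
\[ \int v^{p_\infty}\,dx\le\int v^q\,dx\le Ct^q\le C\lambda^q|B|. \]
If $q>p_\infty$, then by Lemma~\ref{lem:move}, $\int v^{p_\infty}\le\lambda^{p_\infty}|B|\le\lambda^q|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Write $f=\sum_i\lambda_ia_i$ as in Lemma~\ref{lem:atomic}, and let $G=(\sum_i\lambda_i^{p_-}\chi_{B_i})^{1/p_-}$. By homogeneity it suffices to show that $\rho(G)\le1$ implies $\rho(Uf)\le C$. The series converges in $L^2$ and $U$ is bounded there, so $Uf\le\sum_i\lambda_iUa_i$ almost everywhere.

Since $p(x)\ge p_-$, we have $\sum_i\rho(\lambda_i\chi_{B_i})\le\rho(G)\le1$. Moreover, by Lemma~\ref{lem:basic}(4),
\[ \sum_{\lambda_i\le1}\lambda_i^{p_\infty}\chi_{B_i}(x)\le\min\big(G(x)^{p_-},G(x)^{p_\infty}\big)\le CG(x)^{p(x)}+W(x). \]
Hence $\sum_{\lambda_i\le1}\lambda_i^{p_\infty}|B_i|\le C$.

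If $\lambda_i>1$, split $\lambda_iUa_i=u_i+v_i$ by Lemma~\ref{lem:split}. If $\lambda_i\le1$, let $u_i=0$ and $v_i=\lambda_iUa_i$; in this case $\int(v_i+v_i^{p_\infty})\le3\lambda_i^{p_\infty}|B_i|$ by Lemma~\ref{lem:move}. Put $u=\sum_iu_i$ and $v=\sum_iv_i$. All the exponents are at most $1$, so
\[ \rho(u)+\int(v+v^{p_\infty})\,dx\le\sum_i\Big(\rho(u_i)+\int(v_i+v_i^{p_\infty})\,dx\Big)\le C. \]
By Lemma~\ref{lem:basic}(4) again, $v^{p(x)}\le v+Cv^{p_\infty}+W$. We conclude that $\rho(Uf)\le\rho(u)+\rho(v)\le C$.
\end{proof}

\section{The multiplier characterization}\label{sec:main}

Given $m\in L^\infty$, define $T=T_m$ on $L^2$ by $Tf=(m\hat f)^\vee$. We write $m\in\Mu_\pp$ if $\|Tf\|_{\Hp}\le A\|f\|_{\Hp}$ for all $f$ in the dense subspace $\Hp\cap L^2$. The least such $A$ is denoted by $\|m\|_{\Mu_\pp}$. For $r>0$, $j\in\Z^n_*$ and a finitely supported sequence $c$ on $\Z^n_*$, let
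\[ K_{r,j}(x)=\int_{\R^n}m(\xi/r)\varphi(\xi-j)e^{2\pi ix\cdot\xi}\,d\xi,\qquad
S_{r,c}=\Big(\sum_j|c_jK_{r,j}|^2\Big)^{1/2}. \]
Define
\[ [m]_\pp=\sup_{B=B(x_0,r)}\ \sup_{\|c\|_2\le1}\frac{\|S_{r,c}^B\|_\pp}{\|\chi_B\|_\pp}. \]
The following is the main theorem of the paper.

\begin{theorem}\label{thm:main}
Let $\pp\in\LL$ and $m\in L^\infty$. The following are equivalent:
\begin{enumerate}
\item $m\in\Mu_\pp$;
\item for some $A$, $\|Tf\|_\pp\le A\|f\|_{\Hp}$ for all $f\in\Hp\cap L^2$;
\item $[m]_\pp<\infty$.
\end{enumerate}
The quantities $\|m\|_{\Mu_\pp}$, $[m]_\pp$ and the least $A$ in \textup{(2)} are comparable, with constants independent of $m$. If they are finite, then $m$ agrees almost everywhere with a function continuous on $\R^n\setminus\{0\}$, and $\|m\|_\infty\le C[m]_\pp$.
\end{theorem}

For a constant exponent, $[m]_p$ is a fixed multiple of $\sup_r\sup_{\|c\|_2\le1}\|S_{r,c}\|_p$. Applying Lemma~\ref{lem:maurey} for each $r$, we get the following at once.

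\begin{theorem}\label{thm:weights}
Let $0<p\le1$ and $m\in L^\infty$. Then $m\in\Mu_p$ if and only if there is a constant $A$ with the following property: for each $r>0$ there is $v_r\ge0$ such that
\[ \int_{\R^n}v_r^{\,p/(2-p)}\,dx\le1,\qquad
\sup_{j\in\Z^n_*}\int_{\R^n}\frac{|K_{r,j}|^2}{v_r}\,dx\le A^2. \]
The least such $A$ is comparable to $\|m\|_{\Mu_p}$.
\end{theorem}

\begin{remark}
It is essential that one weight serves for all $j$. Let $\theta$ be smooth, supported in $e_1+(-\frac12,\frac12)^n$ and equal to $1$ on $e_1+[-\frac14,\frac14]^n$. Consider multipliers of the standard form
\[ m(\xi)=\sum_{k=1}^Ne^{-2\pi iy_k\cdot\xi}\,\theta(4^{-k}\xi). \]
Only boundedly many terms contribute to each $K_{r,j}$, so $\|K_{r,j}\|_p\le C$ uniformly. But $|K_{1,j}|=|\omega(\cdot-y_k)|$ for $j=4^ke_1$. If the points $y_k$ are far apart, then $[m]_p\ge cN^{1/p-1/2}$.
\end{remark}

We now prove Theorem~\ref{thm:main}. The implication $(1)\Rightarrow(2)$ holds because $|Tf|\le M_\Phi Tf$. For the other two we use the identity
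\begin{equation}\label{eq:Tpacket}
T(b_c^B)=\Big(\sum_jc_jK_{r,j}\Big)^B,\qquad B=B(x_0,r),
\end{equation}
which is a change of variables.

\subsection{The implication $(2)\Rightarrow(3)$}\label{sub:nec}
Fix $B=B(x_0,r)$ and a finitely supported $c$ with $\|c\|_2\le1$. Let $\epsilon=\{\epsilon_j\}$ be independent random signs. We have $|\omega_j|=|\omega|$ and $|\omega^B|\le CM_{p_0}\chi_B$. So by Theorem~\ref{thm:square}, for every choice of signs,
\[ \|b_{\epsilon c}^B\|_{\Hp}\le C\|\omega^B\|_\pp\le C_1\|\chi_B\|_\pp . \]
Let $\lambda=C_1A\|\chi_B\|_\pp$. By (2) and~\eqref{eq:Tpacket},
\[ \int_{\R^n}\Big|\lambda^{-1}\sum_j\epsilon_jc_jK_{r,j}^B(x)\Big|^{p(x)}\,dx\le1. \]
By Khintchine's inequality there is $\gamma=\gamma(p_-)>0$ such that $\mathbb E|\sum_j\epsilon_jz_j|^q\ge(\gamma\|z\|_2)^q$ for all $q\ge p_-$. Taking expectations, we get $\rho(\gamma S_{r,c}^B/\lambda)\le1$. Hence $[m]_\pp\le C_1A/\gamma$.

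This argument did not use~\eqref{eq:window}, so it applies to any window in place of $\varphi$.

\subsection{The implication $(3)\Rightarrow(1)$}
We first bound $m$. Take $c$ to be a coordinate vector, and let the center of $B$ tend to infinity as in the proof of Lemma~\ref{lem:move}. This gives $\|K_{r,j}\|_{p_\infty}\le C[m]_\pp$. By Lemma~\ref{lem:local},
\[ |K_{r,j}(z)|\le C\inf_{Q_z}M_{p_0}K_{r,j}\le C\|K_{r,j}\|_{p_\infty} \]
for every $z$. Since $p_\infty\le1$, the two bounds give $\|K_{r,j}\|_1\le C[m]_\pp$. Thus $m(\xi/r)\varphi(\xi-j)$ agrees almost everywhere with a continuous function bounded by $C[m]_\pp$. Outside $(-1,1)^n$ we have $\sum_{j\ne0}\varphi(\xi-j)^2=1$, with at most $2^n$ non-zero terms. As $r$ is arbitrary, the last assertion of the theorem follows.

Next, by~\eqref{eq:Tpacket} and Theorem~\ref{thm:square},
\begin{equation}\label{eq:packetbound}
\|T(b_c^B)\|_{\Hp}\le C[m]_\pp\|c\|_2\|\chi_B\|_\pp
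\end{equation}
for finitely supported $c$. By Fatou's lemma it holds for all $c\in\ell^2(\Z^n_*)$.

Let $a$ be an atom on $B$, and decompose it by Theorem~\ref{thm:packets}. Since $B_{k,l}\subset2^k(1+|l|)B$, inequalities \eqref{eq:subadd}, \eqref{eq:packetbound}, \eqref{eq:coeff} and~\eqref{eq:doubling} give
\[ \|Ta\|_{\Hp}^{p_-}\le C\big([m]_\pp\|\chi_B\|_\pp\big)^{p_-}
\sum_{k,l}\Big(2^{-k(n+d+1-n/p_0)}(1+|l|)^{n/p_0-L}\Big)^{p_-}. \]
The sum is finite for large $L$, because $n+d+1>n/p_0$. Hence $U=M_\Phi T$ satisfies the hypotheses of Theorem~\ref{thm:test} with $A=C[m]_\pp$. Therefore $\|m\|_{\Mu_\pp}\le C[m]_\pp$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Wiener's lemma for multipliers of $H^p$}\label{sec:wiener}

From now on the exponent is constant. The set $\Mu_p$ is an algebra of continuous functions on $\R^n\setminus\{0\}$. We show that if $p<1$, then the spectrum of each element of this algebra is the closure of its range.

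\begin{theorem}\label{thm:wiener}
Let $0<p<1$.
\begin{enumerate}
\item If $m\in\Mu_p$, then $\|m^k\|_{\Mu_p}^{1/k}\to\|m\|_\infty$ as $k\to\infty$.
\item If $m\in\Mu_p$ and $\inf|m|>0$, then $1/m\in\Mu_p$.
\item If $m_1,\dots,m_N\in\Mu_p$ and $\inf\sum_i|m_i|>0$, then there are $g_1,\dots,g_N\in\Mu_p$ such that $\sum_ig_im_i=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) is false for $p=1$. Let $1\le q<2$, and suppose that $\Psi(\hat\mu)$ is a multiplier of $L^q$ for every finite measure $\mu$ with $-1\le\hat\mu\le1$. Igari~\cite{Ig} proved that $\Psi$ must then extend to an entire function. So for some such $\mu$, $1/(2+\hat\mu)$ is not a multiplier of $L^q$. Finite measures act on $H^1$, and multipliers of $H^1$ act on $L^q$ for $1<q<2$.
\end{remark}

For the proof we put Theorem~\ref{thm:weights} in discrete form. Let $\sigma=p/(2-p)<1$. Given a $2\Z^n$-periodic function $\mu(\xi)=\sum_la_l(\mu)e^{-\pi il\cdot\xi}$ and a non-negative sequence $v\in\ell^\sigma(\Z^n)$, we say that \emph{$v$ dominates $\mu$} if
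\[ \sum_l\frac{|a_l(\mu)|^2}{v_l}\le1. \]
The Cauchy-Schwarz inequality gives three rules.
\begin{enumerate}
\item[(D1)] If $v$ dominates $\mu$, then $\|\mu\|_\infty\le\sum_l|a_l(\mu)|\le\|v\|_1^{1/2}$.
\item[(D2)] If $v$ dominates $\mu$ and $v'$ dominates $\mu'$, then $v*v'$ dominates $\mu\mu'$.
\item[(D3)] If $v^{(i)}$ dominates $\mu_i$ for $0\le i\le k$, then $(k+1)\sum_iv^{(i)}$ dominates $\sum_i\mu_i$.
\end{enumerate}
We say that periodic functions $\mu_j$, $j\in\Z^n_*$, \emph{represent $m$ at scale $r$} if $\mu_j=m(\cdot/r)$ on $\supp\varphi(\cdot-j)$ for each $j$.

\begin{lemma}\label{lem:discrete}
Let $m\in L^\infty$.
\begin{enumerate}
\item If $m\in\Mu_p$, then at each scale $m$ is represented by functions $\mu_j$ with $\|\mu_j\|_\infty\le\|m\|_\infty$, all dominated by one sequence $v$ with $\|v\|_\sigma\le C\|m\|_{\Mu_p}^2$.
\item Suppose that at each scale $m$ is represented by functions that are all dominated by one sequence $v$ with $\|v\|_\sigma\le A^2$. Then $\|m\|_{\Mu_p}\le CA$.
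\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\varphi\le1$ be a window equal to $1$ on $\supp\varphi$, and use it to define $\tilde K_{r,j}$ and $\tilde S_{r,c}$. Let $\mu_j$ be the periodic extension of $m(\cdot/r)\tilde\varphi(\cdot-j)$. Then $a_l(\mu_j)=2^{-n}\tilde K_{r,j}(l/2)$. By Lemma~\ref{lem:local} and Section~\ref{sub:nec},
\[ \sum_l\tilde S_{r,c}(l/2)^p\le C\|M_{p_0}\tilde S_{r,c}\|_p^p\le C\|m\|_{\Mu_p}^p\|c\|_2^p. \]
Now (1) follows from Lemma~\ref{lem:maurey} for counting measure.

For (2), fix $r$ and $c$ with $\|c\|_2\le1$. We have $K_{r,j}=\sum_la_l(\mu_j)\,\omega_j(\cdot-l/2)$. Let $\gamma_l^2=\sum_j|c_ja_l(\mu_j)|^2$, so that $\sum_l\gamma_l^2/v_l\le1$. By Minkowski's inequality, $S_{r,c}\le\sum_l\gamma_l|\omega(\cdot-l/2)|$. Hence, by H\"older's inequality,
\[ \|S_{r,c}\|_p^p\le C\sum_l\gamma_l^p\le C\Big(\sum_l\frac{\gamma_l^2}{v_l}\Big)^{p/2}\|v\|_\sigma^{p/2}\le CA^p. \]
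It remains to apply Theorem~\ref{thm:main}.
\end{proof}

The next lemma is where we use $p<1$. Write $u^{*k}$ for the $k$-th convolution power of $u$.

\begin{lemma}\label{lem:powers}
Let $R>0$, and let $u\ge0$ satisfy $\sum_lu_l^\sigma\le1$ and $\sup_lu_l^\sigma\le1/(2R)$. Then
\[ \|u^{*k}\|_\sigma^\sigma\le\big(e^{2R}R^{-k}\big)^{1-\sigma},\qquad k\ge0. \]
\end{lemma}

\begin{proof}
Let $w_l=u_l^\sigma$, and let $\gamma=\{\gamma_l\}$ range over the multi-indices on $\Z^n$ of length $k$. By the multinomial theorem, $u^{*k}$ is a sum of point masses of sizes $\frac{k!}{\gamma!}u^\gamma$. By H\"older's inequality,
\[ \|u^{*k}\|_\sigma^\sigma\le\sum_\gamma\Big(\frac{k!}{\gamma!}\Big)^\sigma w^\gamma
\le\Big(\sum_\gamma\frac{k!}{\gamma!}w^\gamma\Big)^\sigma\Big(\sum_\gamma w^\gamma\Big)^{1-\sigma}. \]
The first sum on the right equals $(\sum_lw_l)^k\le1$. For the second, since $Rw_l\le1/2$,
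\[ R^k\sum_\gamma w^\gamma\le\prod_l(1-Rw_l)^{-1}\le\prod_le^{2Rw_l}\le e^{2R}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiener}]
We begin with (1). After multiplying $m$ by a constant, we may assume that Lemma~\ref{lem:discrete}(1) holds with $\|v\|_\sigma\le1$. Let $\theta=\|m\|_\infty$. By Theorem~\ref{thm:main}, $\theta^k\le C\|m^k\|_{\Mu_p}$, so we only need an upper bound. Fix $\epsilon>0$ and define $R$ by $R^{-(1-\sigma)/\sigma}=\epsilon^2$.

Fix a scale $r$, and take $\mu_j$ and $v$ from Lemma~\ref{lem:discrete}(1). Let $E=\{l:v_l^\sigma>1/(2R)\}$ and $u=v\chi_{\Z^n\setminus E}$. Then $\#E\le2R$ and $\|u\|_1\le\sup_lu_l^{1-\sigma}\le\epsilon^2$. By Lemma~\ref{lem:powers},
\begin{equation}\label{eq:upowers}
\|u^{*k}\|_\sigma\le C(\epsilon)\epsilon^{2k}.
\end{equation}
Write $\mu_j=\alpha_j+\beta_j$, where $\alpha_j$ is the part of the Fourier series with $l\in E$. Then $u$ dominates $\beta_j$. By (D1), $\|\beta_j\|_\infty\le\epsilon$, and so $\|\alpha_j\|_\infty\le\theta+\epsilon$.

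The Fourier coefficients of $\alpha_j^i$ are supported in the $i$-fold sumset $E_i=E+\dots+E$, where $E_0=\{0\}$. This set has at most $(i+1)^{2R}$ elements. By Parseval's identity, $(\theta+\epsilon)^{2i}\chi_{E_i}$ dominates $\alpha_j^i$. Therefore, by the binomial theorem, (D2) and (D3), every $\mu_j^k$ is dominated by
\[ V=(k+1)\sum_{i=0}^k\binom ki^2(\theta+\epsilon)^{2i}\,\chi_{E_i}*u^{*(k-i)}. \]
This sequence does not depend on $j$. The quasi-norm of $\ell^\sigma$ is submultiplicative under convolution, and $\binom ki(\theta+\epsilon)^i\epsilon^{k-i}\le(\theta+2\epsilon)^k$. So by~\eqref{eq:upowers},
\[ \|V\|_\sigma\le C(\epsilon)(k+1)^{1+(2R+1)/\sigma}(\theta+2\epsilon)^{2k}. \]
The bound does not depend on $r$, and the functions $\mu_j^k$ represent $m^k$ at scale $r$. By Lemma~\ref{lem:discrete}(2), $\limsup_k\|m^k\|_{\Mu_p}^{1/k}\le\theta+2\epsilon$. This proves (1).

Part (2) is the case $N=1$ of (3). To prove (3), note that replacing $m$ by $\bar m$ replaces $|K_{r,j}(x)|$ by $|K_{r,j}(-x)|$. So $\Mu_p$ is closed under conjugation, and $h=\sum_i|m_i|^2\in\Mu_p$. Let $t=1/\|h\|_\infty$; then $\|1-th\|_\infty<1$. By (1), $\sum_k\|(1-th)^k\|_{\Mu_p}^p<\infty$. The series $1/h=t\sum_k(1-th)^k$ converges uniformly, so $1/h\in\Mu_p$ by~\eqref{eq:subadd}. Take $g_i=\bar m_i/h$.
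\end{proof}

\section{Homogeneous singular integrals}\label{sec:homog}

For the classical Calder\'on-Zygmund operators and $p<1$, the characterization reduces to a single integral. Fix $\psi\in C_c^\infty(\{1/2<|\xi|<2\})$ with $\sum_{k\in\Z}\psi(2^{-k}\xi)=1$ for $\xi\ne0$.

\begin{theorem}\label{thm:homog}
Let $0<p<1$, and let $m\in L^\infty$ be homogeneous of degree zero. Then $m\in\Mu_p$ if and only if $\kappa=(m\psi)^\vee\in L^p$.
\end{theorem}

\begin{remark}
The functions $\kappa_k(x)=2^{kn}\kappa(2^kx)$ are the Littlewood-Paley pieces of the kernel $\check m$. Since $\kappa$ is bounded, a change of variables shows that $\kappa\in L^p$ if and only if
\[ \sum_{k\ge0}2^{kn(1-p)}\int_{1<|x|<2}|\kappa_k|^p\,dx<\infty. \]
This is a Besov condition of order $n(1/p-1)$, measured in $L^p$. By comparison, \cite[Theorem~8.4]{CW} assumes pointwise bounds for $d+1>n(1/p-1)$ derivatives of the kernel.
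\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
The condition is necessary because $\kappa=T\check\psi$ and $\check\psi\in H^p$. Conversely, suppose that $\kappa\in L^p$. Let $\tilde\kappa=\sum_{|k|\le2}\kappa_k$ and $g=M_{p_0}\tilde\kappa\in L^p$. By homogeneity, $\kappa(t\cdot)=\tilde\kappa*[\check\psi(t\cdot)]$ for $1\le t\le2$. So by Lemma~\ref{lem:peetre},
\begin{equation}\label{eq:ray}
|\kappa(ty)|\le Cg(x),\qquad 1\le t\le2,\quad|x-y|\le1.
\end{equation}

Let $k\ge0$, let $Q$ be a cube of side $2^k$ with $\dist(Q,0)\ge2^k$, and let $z\in Q$. Consider the segment of length $2^{k-1}$ that starts at $z$ and points toward the origin. It consists of points $z/t$ with $1\le t\le2$. Its $1$-neighborhood lies in $5Q$ and has measure at least $c2^k$. Averaging~\eqref{eq:ray} over this neighborhood, we get $|\kappa(z)|^p\le C2^{-k}\int_{5Q}g^p$. Therefore
\[ \Big(\int_Q|\kappa|\,dx\Big)^p\le\Big(\sup_Q|\kappa|^p\Big)^{1-p}\Big(\int_Q|\kappa|^p\,dx\Big)^p\le C2^{-k(1-p)}\int_{5Q}g^p\,dx. \]
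Let $\mathcal Q$ be the family of unit lattice cubes not contained in $[-1,1]^n$. After rescaling and summing,
\begin{equation}\label{eq:gain}
\sum_{Q\in\mathcal Q}\Big(\int_Q|\kappa_k|\,dx\Big)^p\le C2^{-k(1-p)}\|g\|_p^p,\qquad k\ge0.
\end{equation}
For each $k<0$ the left-hand side is finite, by Lemma~\ref{lem:peetre}.

Choose $k_0$ so that $K=\sum_{k\ge-k_0}\kappa_k$ satisfies $\hat K=m$ outside $B(0,\delta)$. Then $K_{r,j}=K*\omega_j$ for all $r$ and $j$. By~\eqref{eq:gain}, $K=K^0+K^1$, where $K^0$ is a distribution supported in $[-1,1]^n$, and $K^1$ is a function vanishing on that cube with $\sum_{Q\in\mathcal Q}(\int_Q|K^1|)^p<\infty$. In particular $K^1\in L^1$, so $\hat K^0$ is bounded. By Bernstein's inequality, all derivatives of $\hat K^0$ are bounded too. Hence for every $L$,
\[ \sup_j|K_{r,j}(x)|\le C(1+|x|)^{-L}+C\sum_{Q\in\mathcal Q}\big(1+\dist(x,Q)\big)^{-L}\int_Q|K^1|\,dy. \]
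For $L>n/p$ the right-hand side is in $L^p$, and it dominates $S_{r,c}$ whenever $\|c\|_2\le1$. By Theorem~\ref{thm:main}, $m\in\Mu_p$.
\end{proof}

\section{Coefficient multipliers on the disk}\label{sec:disk}

In this section $n=1$, and $H^p(\D)$ is the Hardy space of analytic functions on the unit disk. Given a sequence $m=\{m_k\}_{k\ge0}$, let $T_m(\sum f_kz^k)=\sum m_kf_kz^k$. For integers $N,j\ge1$, define the polynomials
\[ G_{N,j}(z)=\sum_k\varphi(k/N-j)\,m_kz^k. \]

\begin{theorem}\label{thm:disk}
Let $0<p\le1$ and $p\le q\le2$. Then $T_m$ is bounded from $H^p(\D)$ to $H^q(\D)$ if and only if there is a constant $A$ such that
\begin{equation}\label{eq:disk}
\Big\|\Big(\sum_{j\ge1}|c_jG_{N,j}|^2\Big)^{1/2}\Big\|_{L^q(\T)}\le AN^{1-1/p}\|c\|_2
\end{equation}
for all $N\ge1$ and all finitely supported $c$.
\end{theorem}

By Lemma~\ref{lem:maurey}, the case $p=q=1$ reads as follows: $m$ is a coefficient multiplier of $H^1(\D)$ if and only if there are probability densities $v_N$ on $\T$ such that $\sup_{N,j}\int_\T|G_{N,j}|^2/v_N<\infty$.

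\begin{proof}
Apply Lemma~\ref{lem:local} to the $N$-periodic functions $F_j(x)=c_jG_{N,j}(e^{2\pi ix/N})$. Since $q\le2$, on each unit interval $I$ we have $\int_I|F|^q\le C\int_I(M_{p_0}S)^q$. Summing over a period and using the periodic maximal theorem, we get
\begin{equation}\label{eq:circle}
\Big\|\sum_jc_jG_{N,j}\Big\|_{L^q(\T)}\le C\Big\|\Big(\sum_j|c_jG_{N,j}|^2\Big)^{1/2}\Big\|_{L^q(\T)}.
\end{equation}

\emph{Necessity.} Let $P_{N,j}$ denote $G_{N,j}$ for the sequence $m_k\equiv1$. By Poisson summation, $|P_{N,j}(e^{2\pi it})|\le N\sum_{\nu\in\Z}|\omega(N(t+\nu))|$. So by~\eqref{eq:circle} with $q=p$, for all signs $\epsilon_j$,
\[ \Big\|\sum_j\epsilon_jc_jP_{N,j}\Big\|_{H^p(\D)}\le CN^{1-1/p}\|c\|_2. \]
Since $T_mP_{N,j}=G_{N,j}$, Khintchine's inequality gives~\eqref{eq:disk}.

\emph{Sufficiency.} Here constants may depend on $A$ and $m_0$. By~\eqref{eq:window}, $\varphi(0)=1$, so the case $N=1$ of~\eqref{eq:disk} shows that $m$ is bounded. For a function $g$ on $\R$ whose Fourier transform is bounded and continuous, let
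\[ \Lambda g(z)=\sum_{k\ge0}m_k\hat g(k)z^k. \]
We use two standard facts: $\|\cdot\|_{H^q(\D)}^p$ is subadditive, and it is lower semicontinuous under convergence of Taylor coefficients.

If $B=B(x_0,1/N)$, then $\Lambda(b_c^B)(z)=N^{-1}\sum_{j\ge1}c_jG_{N,j}(e^{-2\pi ix_0}z)$. By \eqref{eq:circle} and~\eqref{eq:disk},
\begin{equation}\label{eq:diskpacket}
\|\Lambda(b_c^B)\|_{H^q(\D)}^p\le C|B|\,\|c\|_2^p.
\end{equation}
We claim that if $a$ is an atom on an interval $B$ of radius $r$, then
\begin{equation}\label{eq:diskatom}
\|\Lambda a\|_{H^q(\D)}^p\le C|B|.
\end{equation}
If $r>1$, the numbers $\hat a(k)$ are the Fourier coefficients of the periodization of $a$, which is bounded by $Cr$. So $\|\Lambda a\|_{H^2(\D)}\le Cr\le Cr^{1/p}$. If $r\le1$, we may enlarge $B$ and assume that $r=2^{-\nu}$ with $\nu\ge0$ an integer. By~\eqref{eq:partial}, and since $\hat a(0)=0$,
\[ \Lambda a=m_1\hat a(1)z+\sum_{k=0}^\nu\sum_l\Lambda b_{k,l} \]
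coefficient by coefficient. The moment conditions give $|\hat a(1)|\le Cr^{d+2}$. For $k\le\nu$, the radius of $B_{k,l}$ is the reciprocal of an integer. Since $p(d+2)>1$, inequalities \eqref{eq:diskpacket} and~\eqref{eq:coeff} with $L>1/p$ give
\[ \|\Lambda a\|_{H^q(\D)}^p\le Cr+C\sum_{k,l}2^kr\,2^{-kp(d+2)}(1+|l|)^{-Lp}\le Cr. \]
This proves~\eqref{eq:diskatom}.

Finally, let $f$ be a polynomial with $f(0)=0$, and put $g(x)=f(e^{2\pi ix})\omega(x)$. Then $\hat g(k)$ is the $k$-th coefficient of $f$, so $\Lambda g=T_mf$. The function $g$ is a Schwartz function with compact spectrum in $(0,\infty)$. It is therefore the boundary value of a function in the analytic Hardy spaces $H^p$ and $H^1$ of the upper half-plane. By the Hardy-Littlewood maximal theorem for those spaces \cite[Chapter~II]{Ga},
\[ \|g\|_{H^p(\R)}\le C\|g\|_{L^p(\R)}\le C\|f\|_{H^p(\D)}. \]
By Lemma~\ref{lem:atomic}, $g=\sum_i\lambda_ia_i$ in $L^1$, with $\sum_i\lambda_i^p|B_i|\le C\|f\|_{H^p(\D)}^p$. Hence~\eqref{eq:diskatom} gives $\|T_mf\|_{H^q(\D)}\le C\|f\|_{H^p(\D)}$. Since $|f(0)|\le\|f\|_{H^p(\D)}$ for every $f$, and since polynomials are dense, $T_m$ is bounded from $H^p(\D)$ to $H^q(\D)$.
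\end{proof}

\end{document}
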